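\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\gap}{\mathrm{gap}}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\D}{\mathsf D}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\wt}{\widetilde}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

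\title{Fluctuations of geometric $q$-TASEP, geometric $q$-PushTASEP and $q$-PushASEP with arbitrary particle rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the geometric $q$-TASEP, the geometric $q$-PushTASEP and the $q$-PushASEP with step initial condition, and we let every particle have its own jump rate. For all $q\in(0,1)$ and throughout the rarefaction fan, we approximate the law of a particle position by that of the top eigenvalue of a GUE matrix with an explicit external source. The error is of optimal order. For finitely many perturbed rates this gives the Tracy--Widom, Baik--Ben Arous--P\'ech\'e and finite GUE limits in all three models with no restriction on the parameters. For general rates it identifies all possible limit laws, and it gives a necessary and sufficient condition for Tracy--Widom fluctuations.
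\end{abstract}

\section{Introduction}

The $q$-TASEP of~\cite{BC14} is an exactly solvable exclusion process in the Kardar--Parisi--Zhang universality class. The $q$-Laplace transform of the position of a particle is a Fredholm determinant~\cite{BC14,BCS14}. Ferrari and Vet\H o~\cite{FV15} deduced Tracy--Widom fluctuations from this formula. Barraquand~\cite{Bar15} extended their result to the whole rarefaction fan, and he showed that finitely many slow particles cause the phase transition of Baik, Ben Arous and P\'ech\'e (BBP)~\cite{BBP05}.

Similar formulas hold for the geometric $q$-TASEP~\cite{BC15}, the geometric $q$-PushTASEP~\cite{MP17} and the $q$-PushASEP~\cite{CP15,MP17}. Their asymptotics were obtained by Vet\H o~\cite{Vet22}, whose paper is the starting point of ours. He proved Tracy--Widom limits for all three models and the BBP transition for the first two, under conditions needed to control the integration contours. For the geometric $q$-TASEP with parameter $a$ they include $q\le a^2\le1-q/(1-q)^2$, which forces $q<0.32$. In each model only a part of the fan is covered. The finite GUE limit is obtained only next to the transition point, and the $q$-PushASEP is treated only with equal rates.

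For determinantal models one can handle parameters which all differ from each other, by expanding around a critical point that depends on the size of the system; see for instance~\cite{GTW02,EK07,CP16}. Deformations of the Airy kernel with many parameters appear in~\cite{BP08,Dim24}. The three models above are not determinantal, but they are related to determinantal processes. Expectations of $q$-Laplace type are matched with Schur measures in~\cite{Bor18}, a formula with a Fermi factor is found for $q$-TASEP in~\cite{IS19}, and the geometric $q$-PushTASEP is related to the periodic Schur measure in~\cite{IMS22}. The last relation is used for tail bounds in~\cite{CH24}.

Our main result, Theorem~\ref{thm:main}, is one estimate which holds for the three models, for every $q$ and for arbitrary particle rates in a compact set. It says that the distribution function of the rescaled position differs from that of the top eigenvalue of a deformed GUE matrix by $O(1/\sigma)$, where $\sigma$ is the size of the fluctuations. Theorem~\ref{thm:finite} deduces the limit theorems of~\cite{Vet22} in the full range of parameters and with rates of convergence, as well as the BBP transition for the $q$-PushASEP. Theorem~\ref{thm:class} lists all the limit laws which arbitrary rates can produce and decides when the limit is Tracy--Widom.

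The geometric $q$-TASEP is the hardest case. A contour which surrounds widely spread rates must meet its own image under multiplication by $q$, and there the known kernel is singular. We prove a new formula in which the contour is replaced by the $\bar\partial$-derivative of an arbitrary cutoff function (Proposition~\ref{prop:cutoff}). Smearing contours in this way is familiar from Riemann--Hilbert problems~\cite{MM06}. We construct a good cutoff by a recursion of Lindley type, and its descent property follows from the three circles theorem. For the two pushing models we compare the particle position with the leftmost point of a determinantal process, in the spirit of~\cite{Bor18,IS19,IMS22}. The contours there can be built from level lines of $|ze^{1-z}|$, whatever the rates are.

As in~\cite{Vet22}, we treat one-point distributions and time-homogeneous dynamics. We do not know how to extend the construction of the cutoff to time dependent parameters.

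Section~\ref{s:results} contains the definitions and the results. The local analysis common to the three models is in Section~\ref{s:local}. Theorem~\ref{thm:main} is proved for the geometric $q$-TASEP in Section~\ref{s:g} and for the pushing models in Section~\ref{s:p}. The other two theorems are derived in Section~\ref{s:limits}. The steep descent properties are verified last, in Section~\ref{s:steep}.

\section{Models and main results}\label{s:results}

Fix $q\in(0,1)$. Write $(a;q)_m=\prod_{i=0}^{m-1}(1-aq^i)$ for $m\in\{0,1,\dots,\infty\}$ and
\begin{equation}\label{defp}
p_{m,a}(j)=a^j(a;q)_{m-j}\frac{(q;q)_m}{(q;q)_{m-j}(q;q)_j},\qquad 0\le j\le m.
\end{equation}

\subsection{The three particle systems}

In each model the particles occupy sites $x_1(t)>x_2(t)>\dots$ of $\Z$, they start from $x_i(0)=-i$, and the $i$th particle has a rate $a_i>0$. We put $\gap_i=x_{i-1}-x_i-1$ and $\gap_1=\infty$.

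\emph{Geometric $q$-TASEP}~\cite{BC15}. Time is discrete, and $\alpha>0$ is a parameter with $a_i\alpha<1$. In each step the particles jump to the right independently and in parallel. The jump of the $i$th one has law $p_{\gap_i,a_i\alpha}$.

\emph{Geometric $q$-PushTASEP}~\cite{MP17}. Again time is discrete and $a_i\alpha<1$. The particles are updated in the order $i=1,2,\dots$, and the $i$th one jumps to the left by the sum of two independent variables. The first has law $p_{\infty,a_i\alpha}$. The second is zero for $i=1$. For $i>1$ its law is \eqref{defp} with base $q^{-1}$ in place of $q$, where $m$ is the length of the jump just made by particle $i-1$ and $a=q^{\gap_i}$, the gap being measured before the step.

\emph{$q$-PushASEP}~\cite{CP15}. Time is continuous, and $R,L\ge0$ are not both zero. The $i$th particle steps to the right at rate $Ra_i(1-q^{\gap_i})$ and to the left at rate $L/a_i$. Whenever particle $i$ moves to the left, by itself or because it is pushed, it pushes particle $i+1$ one step to the left with probability $q^{\gap_{i+1}}$.

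\subsection{Scaling constants}

Let $\D=z\frac{\d}{\d z}$ and $\Lambda(z)=\sum_{k\ge0}q^kz/(1-q^kz)$. We describe the models by numbers $v_i$, their admissible range $J$, a function $H$ and its logarithmic derivative $\Pi=\D\log H$:
\[
\begin{array}{l|cccc}
&v_i&J&H(z)&\Pi(z)\\\hline
\text{geometric $q$-TASEP}&a_i&(0,1/\alpha)&1/(\alpha z;q)_\infty&\Lambda(\alpha z)\\
\text{geometric $q$-PushTASEP}&1/a_i&(\alpha,\infty)&1/(\alpha/z;q)_\infty&-\Lambda(\alpha/z)\\
\text{$q$-PushASEP}&a_i&(0,\infty)&e^{Rz+L/z}&Rz-L/z
\end{array}
\]
We study $X=x_n(t)+n$, and we set
\begin{equation}\label{defh}
h(z)=H(z)^t\prod_{i=1}^n(z/v_i;q)_\infty,\qquad\psi(z)=\D\log h(z)=t\Pi(z)-\sum_{i=1}^n\Lambda(z/v_i).
\end{equation}
Note that $\D\Pi>0$ on $J$. For $r<v$ in $J$ define
\begin{equation}
\kappa(r,v)=\frac{(\D\Lambda)(r/v)}{\D\Pi(r)},\qquad\chi(r,v)=\frac12\left((\D^2\Lambda)(r/v)-\kappa(r,v)\D^2\Pi(r)\right).
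\end{equation}
We have $\chi>0$. Indeed, for $0<s<1$ the ratio $\D^2\Lambda(s)/\D\Lambda(s)$ is the mean of $k\ge1$ under the weights $ks^k/(1-q^k)$, so it exceeds $1$ and increases strictly in $s$. The ratio $\D^2\Pi(r)/\D\Pi(r)$ is the same mean at $s=\alpha r<r/v$ in the first model, and it is at most $1$ in the other two. As $r\partial_r\kappa=2\chi/\D\Pi$, the function $\kappa(r,v)$ increases in $r$. It tends to infinity as $r\uparrow v$.

The \emph{critical point} is the unique $r\in J$ with $r<v_{\min}=\min_{i\le n}v_i$ and
\begin{equation}\label{defr}
\sum_{i=1}^n\kappa(r,v_i)=t.
\end{equation}
It exists when $t$ exceeds the limit of the left-hand side as $r\downarrow\inf J$. This is what it means for the $n$th particle to be inside the rarefaction fan. We have $\D\psi(r)=0$, and $\D\psi>0$ on $J$ to the left of $r$. With $\chi_i=\chi(r,v_i)$ let
\begin{equation}\label{defscaling}
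\mu=\psi(r),\qquad\sigma=\Big(\sum_{i=1}^n\chi_i\Big)^{1/3},\qquad\beta_i=\frac{\chi_i^{1/3}}\sigma,\qquad\xi=\frac{\mu-X}\sigma.
\end{equation}

\subsection{Limit distributions}

Let $\cB$ be the set of sequences $\bb=(\beta_1\ge\beta_2\ge\dots\ge0)$ with $\gamma=1-\sum_i\beta_i^3\ge0$. It is compact for coordinatewise convergence. We regard the vector in \eqref{defscaling} as an element of $\cB$ by ordering it and appending zeros. Put
\begin{equation}\label{defphi}
E(y)=\log(1+y)-y+\frac{y^2}2,\qquad\phi_\bb(y)=\frac{\gamma y^3}3+\sum_iE(\beta_iy).
\end{equation}
Let $\cW$ consist of the two rays from $0$ with arguments $\pm4\pi/5$. Let $\cZ$ consist of the arc $\{e^{i\vartheta}:|\vartheta|\le\pi/3\}$ and the rays $e^{\pm i\pi/3}[1,\infty)$. Both are oriented upwards. Define $F_\bb(x)=\det(1-K_\bb)_{L^2(x,\infty)}$, where
\begin{equation}\label{defK}
K_\bb(u,u')=\frac1{(2\pi i)^2}\int_\cW\d\omega\int_\cZ\d y\,\frac{e^{\phi_\bb(y)-yu'}}{e^{\phi_\bb(\omega)-\omega u}}\frac1{y-\omega}.
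\end{equation}
For $\bb=0$ this is the Tracy--Widom distribution $F_{\rm GUE}$~\cite{TW94}. Suppose that $\bb$ has $n$ non-zero entries and $\gamma=0$, as in \eqref{defscaling}. Then \eqref{defK} is the kernel of GUE with an external source~\cite{Joh01}, and $F_\bb$ is the distribution function of
\begin{equation}\label{matrix}
\lambda_{\max}\left(\sqrt\tau\,G-\tau\operatorname{diag}(\beta_1^{-1},\dots,\beta_n^{-1})\right)-\sum_i\beta_i,\qquad\tau=\sum_i\beta_i^2.
\end{equation}
Here $G$ is an $n\times n$ Hermitian matrix with density proportional to $e^{-\operatorname{tr}G^2/2}$. By Lemma~\ref{lem:tight}, every $F_\bb$ is a continuous distribution function.

Two more classical laws are given by \eqref{defK} with $\phi_\bb$ replaced by another function $B$, and with the contours shifted to the right of its singularities. These are the BBP distribution $F_{{\rm BBP},\mathbf b}$ and the law $G_k$ of the top eigenvalue of the $k\times k$ GUE, for which respectively
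\begin{equation}\label{defB}
B(y)=\frac{y^3}3+\sum_{i=1}^k\log(y-b_i)\qquad\text{and}\qquad B(y)=\frac{y^2}2+k\log y.
\end{equation}

\subsection{Main results}

In the theorems below one of the three models is fixed, together with arbitrary values of $q$ and of $\alpha$ or $R,L$.

\begin{theorem}\label{thm:main}
For every compact interval $I\subset J$ and every $M>0$ there is a constant $C$ with the following property. For all $n\ge1$, all times $t>0$ and all rates such that $v_1,\dots,v_n$ and the critical point $r$ lie in $I$,
\begin{equation}\label{main}
\sup_{|x|\le M}\left|\P(\xi\le x)-F_\bb(x)\right|\le\frac C\sigma,
\end{equation}
where $\xi$, $\sigma$ and $\bb$ are given by \eqref{defscaling}. Moreover $n\le Ct$ and $C^{-1}t^{1/3}\le\sigma\le Ct^{1/2}$.
\end{theorem}

\begin{theorem}\label{thm:finite}
Fix $m\ge0$ and any $r_0<v$ in $J$. Let $v_i=v$ for $i>m$, let $v_1,\dots,v_m\in J$, and let $t=\kappa(r_0,v)n+O(1)$. Put $\psi_0(s)=\kappa(r_0,v)\Pi(s)-\Lambda(s/v)$. Then, as $n\to\infty$,
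\begin{equation}\label{finite}
\P\left(\frac{n\psi_0(r_*)-X}{\sigma_*}\le x\right)=F(x)+O(\sigma_*^{-1})
\end{equation}
locally uniformly in $x$ in each of the following cases.
\begin{enumerate}
\item The numbers $v_1,\dots,v_m$ are fixed and larger than $r_0$. Here $r_*=r_0$, $\sigma_*=(n\chi(r_0,v))^{1/3}$ and $F=F_{\rm GUE}$.
\item With the same $r_*$ and $\sigma_*$, we have $v_i=r_0e^{-b_i/\sigma_*}$ for $i\le k$ and some $\mathbf b\in\R^k$, while $v_{k+1},\dots,v_m$ are fixed and larger than $r_0$. Here $F=F_{{\rm BBP},\mathbf b}$.
\item The numbers $v_1,\dots,v_m$ are fixed, and their minimum $v_{\min}<r_0$ has multiplicity $k$. Here $r_*=v_{\min}$, $\sigma_*=(n\D\psi_0(v_{\min}))^{1/2}$ and $F=G_k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:class}
Consider any sequence of choices of $n$, $t$ and the rates such that $t\to\infty$ and such that $r,v_1,\dots,v_n$ stay in a compact subset of $J$.
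\begin{enumerate}
\item We have $\sup_{x\in\R}|\P(\xi\le x)-F_\bb(x)|\to0$. If $(\mu'-X)/\sigma'$ has a non-degenerate limit law for some deterministic $\mu'$ and $\sigma'>0$, then up to location and scale this law is $F_{\bb'}$ for some $\bb'\in\cB$. Every $F_{\bb'}$ is the limit law of $\xi$ for some such sequence.
\item There are deterministic $\mu'$ and $\sigma'>0$ for which $(\mu'-X)/\sigma'$ converges in law to $F_{\rm GUE}$ if and only if
\begin{equation}\label{criterion}
\sum_{i=1}^n\left(\frac{v_{\min}-r}{v_i-r}\right)^3\to\infty.
\end{equation}
In that case one can take $\mu'=\mu$ and $\sigma'=\sigma$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The order $1/\sigma$ in \eqref{main} cannot be improved for any choice of rates. For large $M$ we have $F_\bb(M)-F_\bb(-M)\ge1/2$ for all $\bb$, by Lemma~\ref{lem:tight}. The variable $\xi$ lives on a lattice of mesh $1/\sigma$, and $F_\bb$ increases by at least a constant times $1/\sigma$ on some cell of this lattice. We do not prove that the constant in \eqref{main} stays bounded as $M\to\infty$.
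\item The hypothesis $r\in I$ only says that $t\ge\sum_i\kappa(\min I,v_i)$. It keeps the particle away from the rear end of the fan. There is no upper bound on $t/n$, and $n$ may stay bounded.
\item The setting of~\cite{Vet22} is that of Theorem~\ref{thm:finite} with $\alpha=v=a$ and $r_0=q^\theta$ for the geometric $q$-TASEP, with $\alpha=1/v=a$ and $r_0=q^{-\theta}$ for the geometric $q$-PushTASEP, and with $v=1$, $m=0$ and $r_0=q^\theta$ for the $q$-PushASEP. In the second model $v_i=1/a_i$, so the scaling $a_i=q^\theta e^{-b_i/\sigma_*}$ leads to $F_{{\rm BBP},-\mathbf b}$.
\item Condition \eqref{criterion} holds whenever the multiplicity of $v_{\min}$ tends to infinity, however slowly and whatever the other rates are.
\end{enumerate}
\end{remarks}

\section{Asymptotics around the critical point}\label{s:local}

The Fredholm determinant of a kernel $K$ with respect to a complex measure $\nu$ is the series $\det(1+K)=\sum_m\frac1{m!}\int\det[K(w_i,w_j)]_{i,j\le m}\,\d\nu^{\otimes m}$. On a contour the measure is $\d w/(2\pi i)$. Suppose that $|K|,|K'|\le g_0(w)$ and $|K-K'|\le g_1(w)$ for all $w,w'$. Changing one row at a time and using Hadamard's inequality gives
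\begin{equation}\label{hadamard}
|\det(1+K)-\det(1+K')|\le C\|g_1\|_{L^1(|\nu|)},
\end{equation}
where $C$ depends only on an upper bound for $\|g_0\|_{L^1(|\nu|)}$.

\subsection{The limiting kernel}

Let $\cW^*=\cW+[0,1/4]$. We equip it with the average over $\tau\in[0,1/4]$ of the measures $\d\omega/(2\pi i)$ on $\cW+\tau$. Both $\cW^*$ and $\cZ$ lie in the sector $|\arg y|\le4\pi/5$, in which $|1+y|\asymp1+|y|$. For $y\in\cZ$ and $\omega\in\cW^*$ we have $\Re(y-\omega)\ge c(1+|y|+|\omega|)$. Let
\begin{equation}\label{defN}
N(y)=\gamma|y|^3+\sum_i\frac{|\beta_iy|^3}{1+|\beta_iy|},\qquad\text{so that}\qquad\frac{|y|^3}{1+|y|}\le N(y)\le|y|^3.
\end{equation}
The derivative $\partial_sE(sy)=s^2y^3/(1+sy)$ has its argument between $2\arg y$ and $3\arg y$. The cosine of this argument is at most $-1/2$ if $\arg y=\pi/3$, and it is bounded below by a positive constant if $\arg y\in[7\pi/9,4\pi/5]$. Integrating in $s$, we find absolute constants such that
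\begin{equation}\label{phidecay}
\Re\phi_\bb\ge cN-C\quad\text{on }\cW^*,\qquad\Re\phi_\bb\le-cN+C\quad\text{on }\cZ.
\end{equation}
So all the integrands below have Gaussian decay, uniformly in $\bb$. Integrating over the variables $u\in(x,\infty)$ in the Fredholm series of \eqref{defK}, we get
\begin{equation}\label{defA}
F_\bb(x)=\det(1-A)_\cW,\qquad A(\omega,\omega')=\frac1{2\pi i}\int_\cZ\frac{e^{\phi_\bb(y)-xy}}{e^{\phi_\bb(\omega)-x\omega}}\frac{\d y}{(y-\omega)(y-\omega')}.
\end{equation}
By Cauchy's theorem $\cW$ can be replaced here by $\cW^*$.

With $\wt E(y)=E(y)-y^3/3$ we have $\phi_\bb(y)=y^3/3+\sum_i\wt E(\beta_iy)$ and
\begin{equation}\label{Etilde}
\partial_\beta\wt E(\beta y)=-\frac{\beta^3y^4}{1+\beta y}.
\end{equation}
Hence $|\phi_\bb-\phi_{\bb'}|\le C|y|^4\sum_i|\beta_i^4-\beta_i'^4|$ in the sector. From \eqref{hadamard}, \eqref{phidecay} and the inequality $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$ we obtain, for $|x|,|x'|\le M$,
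\begin{equation}\label{lipschitz}
|F_\bb(x)-F_{\bb'}(x')|\le C_M\Big(|x-x'|+\sum_i|\beta_i^4-\beta_i'^4|\Big).
\end{equation}
Since $\beta_i^4\le i^{-4/3}$, the function $F_\bb(x)$ is continuous on $\cB\times\R$.

\subsection{Comparison of the exponents}

In the rest of this section and in Sections~\ref{s:g}, \ref{s:p} and~\ref{s:steep} we are in the setting of Theorem~\ref{thm:main}. Unless we say otherwise, constants depend only on the model, $I$, $M$ and a small number $\delta$ fixed below. Let $d_i=\log(v_i/r)\in(0,C]$ and $\kappa_i=\kappa(r,v_i)$. The functions $\kappa$ and $\chi$ are positive and continuous, and $\Lambda$ has a simple pole at $1$. Therefore
\begin{equation}\label{orders}
\kappa_i\asymp d_i^{-2},\qquad\chi_i\asymp d_i^{-3},\qquad t\asymp\sum_id_i^{-2},\qquad\sigma^3\asymp\sum_id_i^{-3}.
\end{equation}
This proves the last sentence of Theorem~\ref{thm:main}. It also shows that \eqref{main} is trivial for bounded $t$, so we assume that $t$ is large. Let
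\begin{equation}
f(z)=\log\frac{h(z)}{h(r)}-\mu\log\frac zr.
\end{equation}

\begin{lemma}\label{lem:local}
There is a $\delta_0>0$ such that for $|y|\le\delta_0\sigma$ and $|\arg y|\le4\pi/5$,
\begin{equation}\label{local}
\left|f(re^{-y/\sigma})-\phi_\bb(y)\right|\le C\frac{|y|}\sigma N(y),\qquad N(y)\ge ct\,|y/\sigma|^3.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=y/\sigma$. By \eqref{defr} we have $f(re^{-Y})=\sum_if_i(Y)$, where
\[
f_i(Y)=\kappa_i\log\frac{H(re^{-Y})}{H(r)}+\log\frac{(e^{-d_i-Y};q)_\infty}{(e^{-d_i};q)_\infty}+\left(\kappa_i\Pi(r)-\Lambda(e^{-d_i})\right)Y.
\]
The Taylor series of $f_i$ starts with $\chi_iY^3/3$. Write $d=d_i$. For a fixed small $\delta_0$, the difference $f_i(Y)-E(Y/d)$ is holomorphic in $|Y|\le2\delta_0$ and bounded there by $Cd^{-2}$, because the logarithmic singularities at $-d$ cancel. By Cauchy's estimates $|\chi_i-d^{-3}|\le Cd^{-2}$, so
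\begin{equation}\label{chid}
|\chi_i^{1/3}-d^{-1}|\le C.
\end{equation}
The same estimates give, for $|Y|\le\delta_0$,
\[
f_i(Y)-E(\chi_i^{1/3}Y)=\wt E(Y/d)-\wt E(\chi_i^{1/3}Y)+O(d^{-2}|Y|^4).
\]
By \eqref{Etilde}, \eqref{orders}, \eqref{chid} and $d+|Y|\le C$, the right-hand side is at most $C\chi_i|Y|^4/(1+\chi_i^{1/3}|Y|)$ in absolute value. Summing over $i$ gives the first bound. The second follows from $N(y)\asymp\sum_i|Y|^3d_i^{-2}(d_i+|Y|)^{-1}$.
\end{proof}

For small $\delta>0$, let $\Gamma_\delta$, $\Gamma_\delta^*$ and $\Sigma_\delta$ be the images under $y\mapsto re^{-y/\sigma}$ of the parts of $\cW$, $\cW^*$ and $\cZ$ with $|\Re y|\le\delta\sigma$. The first two inherit their orientation, and $\Gamma_\delta^*$ carries the corresponding average of the measures $\d w/(2\pi i)$. We fix $\delta$ so small that $e^{3\delta}<1/q$ and that the error in \eqref{local} is absorbed by \eqref{phidecay}:
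\begin{equation}\label{fdecay}
\Re f(re^{-y/\sigma})\ge cN(y)-C\quad\text{on }\Gamma_{2\delta}^*,\qquad\Re f(re^{-y/\sigma})\le-cN(y)+C\quad\text{on }\Sigma_\delta.
\end{equation}
In particular $\Re f\ge ct$ at the points of $\Gamma^*_{2\delta}$ with modulus at least $re^\delta$, and $\Re f\le-ct$ at the endpoints of $\Sigma_\delta$.

By a \emph{descent contour} we mean a positively oriented simple loop $\Sigma$ around $0$ which consists of $\Sigma_\delta$ and of an arc of bounded length. This arc must avoid $\R_+$, and on it $c\le|z|\le re^{-\delta}$ and $\Re f\le-ct$. For an integer $\ell=\mu-x\sigma$ with $|x|\le M$ and a function $S$, define
\begin{equation}\label{defKS}
K^S(w,w')=-\frac1{2\pi i}\oint_\Sigma\frac{h(z)z^{-\ell}}{h(w)w^{-\ell}}\frac{S(z/w)}{z-w'}\frac{\d z}z.
\end{equation}

\begin{proposition}\label{prop:local}
Suppose that $|S(z/w)-(1-z/w)^{-1}|\le C$ for $z\in\Sigma$ and $w\in\Gamma^*_\delta$. Then for $w=re^{-\omega/\sigma}$ and $w'=re^{-\omega'/\sigma}$ in $\Gamma_\delta^*$,
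\begin{equation}\label{KSbound}
|K^S(w,w')|\le C\sigma\frac{e^{-c|\omega|^2}}{1+|\omega'|}.
\end{equation}
The determinant $\det(1+K^S)$, taken on $\Gamma_\delta$ or on $\Gamma_\delta^*$, equals $F_\bb(x)+O(1/\sigma)$.
\end{proposition}

\begin{proof}
In the variables $\omega,\omega'$ the kernel becomes $-(w'/\sigma)K^S(w,w')$. The contribution of $\Sigma_\delta$ to it is
\[
-\frac1{2\pi i}\int_{\cZ\cap\{\Re y\le\delta\sigma\}}\frac{e^{f(re^{-y/\sigma})-xy}}{e^{f(re^{-\omega/\sigma})-x\omega}}\cdot\frac{S(e^{-(y-\omega)/\sigma})}\sigma\cdot\frac1{\sigma(1-e^{-(y-\omega')/\sigma})}\,\d y.
\]
The last two factors are $(y-\omega)^{-1}+O(1/\sigma)$ and $(y-\omega')^{-1}+O(1/\sigma)$. The rest of $\Sigma$ contributes $O(e^{C\sigma-ct-c|\omega|^2})$, and $\sigma\le Ct^{1/2}$. So \eqref{fdecay} gives \eqref{KSbound}. By \eqref{local} and \eqref{defN}, replacing $f$ by $\phi_\bb$ changes the exponent by at most $C(|y|^4+|\omega|^4)/\sigma$. Hence the kernel differs from $-A(\omega,\omega')$ by at most $C\sigma^{-1}e^{-c|\omega|^2}$. Now use \eqref{hadamard} twice: once to truncate the contour in \eqref{defA} and once to compare the kernels.
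\end{proof}

\subsection{Removing the $q$-Laplace transform}

Let $\cQ(\zeta)=\E[1/(\zeta q^X;q)_\infty]$. Let $\eta_0$ and $\eta_1$ be integer-valued variables, independent of everything else, with $\P(\eta_0\ge j)=1/(-q^{-j};q)_\infty$ and $\P(\eta_1\ge j)=1/(1+q^{-j})$. They have exponential tails, and
\begin{equation}\label{QX}
\cQ(-q^{-\ell})=\P(X+\eta_0\ge\ell).
\end{equation}
Call an integer-valued variable $Y$, depending on $n$, $t$ and the rates, \emph{well approximated} if for every $M$ we have $\P(Y\ge\ell)=F_\bb((\mu-\ell)/\sigma)+O(1/\sigma)$ for all integers $\ell$ with $|\ell-\mu|\le M\sigma$. By \eqref{lipschitz}, the bound \eqref{main} says that $X$ is well approximated.

\begin{lemma}\label{lem:noise}
Let $\eta$ be $\eta_0$ or $\eta_1$. Then $Y$ is well approximated if and only if $Y+\eta$ is.
\end{lemma}

\begin{proof}
We have $\P(\eta=0)\P(Y=j)\le\P(Y+\eta=j)$. So by \eqref{lipschitz} either assumption gives $\P(Y=j)\le C/\sigma$ for $|j-\mu|\le(M+1)\sigma$. For $|\ell-\mu|\le M\sigma$ it follows that
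\[
|\P(Y+\eta\ge\ell)-\P(Y\ge\ell)|\le C\sigma^{-1}\E|\eta|+\P(|\eta|>\sigma)\le C/\sigma.\qedhere
\]
\end{proof}

\section{Asymptotics for the geometric $q$-TASEP}\label{s:g}

The dynamics depends only on the products $a_i\alpha$, so after rescaling we may assume that $\alpha=1$ and $J=(0,1)$. Put
\[
g(w)=\frac{h(qw)}{h(w)}=\frac{(1-w)^t}{\prod_i(1-w/v_i)}.
\]
Since $X\ge0$, the function $\cQ$ is holomorphic in $\CC\setminus[1,\infty)$. Its Taylor coefficients are $\E q^{kX}/(q;q)_k$. They are real analytic in $(v_i)\in J^n$ by the contour integral formula of~\cite[Theorem 2.1]{BC15}. We need the known Fredholm determinant only for nearly equal rates.

\begin{theorem}[{\cite[Theorem 2.4 and Remark 2.5]{BC15}}]\label{thm:BC}
Let $v\in J$ and suppose that $v_1,\dots,v_n$ lie inside a sufficiently small positively oriented circle around $v$. For small $|\zeta|$ we have $\cQ(\zeta)=\det(1+K)$ on this circle, where
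\[
K(w,w')=\sum_{k\ge1}\zeta^k\frac{h(q^kw)}{h(w)}\frac1{q^kw-w'}.
\]
\end{theorem}

In~\cite{BC15} this series is written as the Mellin--Barnes integral \eqref{MB}.

\subsection{A formula with a cutoff function}

A \emph{cutoff} is a Lipschitz function $\rho:\CC\to[0,1]$ with compact support in $\CC\setminus\{0\}$ which equals $1$ near each $v_i$. Let $\nu_\rho=-\pi^{-1}\bar\partial\rho\,\d^2w$, where $\d^2w$ is area measure. For the indicator of a domain in place of $\rho$, this would be $\d w/(2\pi i)$ on the positively oriented boundary. For small $\zeta$ define
\begin{equation}\label{defKrho}
K_\rho(w,w')=\sum_{k\ge1}\zeta^k\frac{h(q^kw)}{h(w)}\frac{\pi_k(w)}{q^kw-w'},\qquad\pi_k(w)=\prod_{j=1}^{k-1}(1-\rho(q^jw)).
\end{equation}
The coefficient $\pi_k(w)h(q^kw)/h(w)=g(w)\prod_{j=1}^{k-1}((1-\rho)g)(q^jw)$ is bounded on the support of $\nu_\rho$.

Expand $h(z)/(z-w')=\sum_{j\ge0}c_j(w')z^j$. If $|q^kw|$ is smaller than the distance from $0$ to the support of $\rho$, then the terms of \eqref{defKrho} with index at least $k$ add up to
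\begin{equation}\label{tail}
\frac{\pi_k(w)}{h(w)}\sum_{j\ge0}c_j(w')w^j\frac{(\zeta q^j)^k}{1-\zeta q^j}.
\end{equation}
This continues $K_\rho$ holomorphically to $\zeta\in\CC\setminus[1,\infty)$. It also shows that, for some $k_0$, the kernel $|K_\rho|$ is bounded by a multiple of
\begin{equation}\label{defXi}
K_{\rm sing}(w,w')=\sum_{k=1}^{k_0}|q^kw-w'|^{-1}.
\end{equation}

Let $K$ be any kernel on the support of $\nu_\rho$ which is bounded by a multiple of $K_{\rm sing}$. The integrals
\[
T_m(K)=\int K(w_1,w_2)\cdots K(w_m,w_1)\,\d\nu_\rho^{\otimes m}
\]
converge absolutely. Indeed, the $w_i$ are bounded away from $0$, so at each point at least one factor of a cyclic product $\prod_i|q^{k_i}w_i-w_{i+1}|^{-1}$ is bounded, and the others can be integrated one by one. As an operator on $L^2(|\nu_\rho|)$, $K$ belongs to the Schatten class of exponent $4$, because the kernel of $K^*K$ has only logarithmic singularities. We set
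\begin{equation}\label{defDet}
\Det(1+K)={\det}_4(1+K)\exp\left(T_1(K)-\tfrac12T_2(K)+\tfrac13T_3(K)\right).
\end{equation}
Here $\det_4$ is the regularized determinant~\cite[Chapter 9]{Sim05}. It is holomorphic in $K$, and it is Lipschitz on bounded sets for the Schatten norm $\|\cdot\|_4$. For small $K$ we have $\log\Det(1+K)=\sum_m(-1)^{m-1}T_m(K)/m$. Consequently $\Det$ agrees with the Fredholm series when $K$ is bounded and continuous.

\begin{proposition}\label{prop:cutoff}
For all rates, every cutoff $\rho$ and all $\zeta\in\CC\setminus[1,\infty)$ we have $\cQ(\zeta)=\Det(1+K_\rho)$.
\end{proposition}

\begin{proof}
Both sides are holomorphic, so we may work with formal power series in $\zeta$.

\emph{Step 1: Integration by parts.} Let $Q\varphi(w)=\varphi(qw)$. We consider formal series of operators $\mathsf X=\sum_{k\ge1}\zeta^kx_k(w)Q^k$ whose coefficients are bounded and compactly supported in $\CC\setminus\{0\}$. For such series put
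\[
\langle\mathsf X_1,\dots,\mathsf X_m\rangle=\sum_{k_1,\dots,k_m}\int\prod_{i=1}^m\frac{\zeta^{k_i}x_{i,k_i}(w_i)\,\d^2w_i}{\pi(q^{k_i}w_i-w_{i+1})},\qquad w_{m+1}=w_1.
\]
This expression is invariant under cyclic permutations. Let $\mathsf X'$ and $\widehat{\mathsf X}$ have coefficients $\bar\partial x_k$ and $q^kx_k$ respectively. If $e$ is Lipschitz with compact support, partial fractions and the Cauchy--Pompeiu formula give
\[
\frac1\pi\int\frac{\bar\partial e(w)\,\d^2w}{(z-w)(q^kw-w_1)}=\frac{e(z)-e(q^{-k}w_1)}{q^kz-w_1}.
\]
We use this with $z=q^{k_m}w_m$, and we substitute $w_1\to q^kw_1$ in the second term. For a series $\mathsf E$ with Lipschitz coefficients we obtain
\begin{equation}\label{parts}
\langle\mathsf X_1,\dots,\mathsf X_m,\mathsf E'\rangle=\langle\mathsf X_1,\dots,\mathsf X_m\mathsf E\rangle-\langle\widehat{\mathsf E}\mathsf X_1,\dots,\mathsf X_m\rangle.
\end{equation}
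Also $\langle\mathsf E'\rangle=0$, since $\int w^{-1}\bar\partial e\,\d^2w=0$ when $e$ vanishes near $0$.

\emph{Step 2: Independence of the cutoff.} Put $\mathsf A=\zeta gQ$, $\mathsf B=1-(1-\rho)\mathsf A$ and
\[
\Omega=-\mathsf B'\mathsf B^{-1}=-(\bar\partial\rho)\mathsf A\mathsf B^{-1}.
\]
Expanding $\mathsf B^{-1}$ shows that $T_m(K_\rho)=\langle\Omega,\dots,\Omega\rangle$ with $m$ entries. Join two cutoffs by a segment, and denote the derivative along it by a dot. The series $\mathsf E=\dot{\mathsf B}\mathsf B^{-1}=\dot\rho\,\mathsf A\mathsf B^{-1}$ has Lipschitz coefficients with compact support in $\CC\setminus\{0\}$, because $\dot\rho$ vanishes near the poles of $g$. From $(\mathsf{EB})'=\mathsf E'\mathsf B+\widehat{\mathsf E}\mathsf B'$ we get
\[
\dot\Omega=-\mathsf E'+\widehat{\mathsf E}\Omega-\Omega\mathsf E.
\]
Let $P_m=\langle\Omega,\dots,\Omega,\mathsf E'\rangle$ with $m$ copies of $\Omega$. By \eqref{parts} and cyclic invariance, $\dot T_m/m=-P_{m-1}-P_m$. Hence $\sum_m(-1)^{m-1}\dot T_m/m=-P_0=0$, and $\Det(1+K_\rho)$ does not depend on $\rho$.

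\emph{Step 3: Identification.} Suppose first that the $v_i$ are close to a point $v$. Take a cutoff which is rotation invariant about $v$ and has small support. Then $\pi_k=1$ on this support, and $\nu_\rho$ is an average of the measures $\d w/(2\pi i)$ on small circles. So the claim is Theorem~\ref{thm:BC}, and by Step 2 it holds for every cutoff. Next fix a $\rho$ which equals $1$ near a compact interval $I'\subset J$. The Taylor coefficients of both sides are analytic in $(v_i)\in(I')^n$ and agree on an open subset, hence everywhere. One more application of Step 2 finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for the geometric $q$-TASEP}

Because of the factor $\pi_k$, the value of $f$ at $w$ has to be compared with its values at $qw,q^2w,\dots$ only until this sequence enters the set $\{\rho=1\}$. The next proposition, proved in Subsection~\ref{ss:gsteep}, makes use of this. Let $k(w)$ be the smallest $k\ge1$ with $|q^kw|<re^{-2/\sigma}$.

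\begin{proposition}\label{prop:gsteep}
If $\delta$ is small enough, then the following holds for large $t$.
\begin{enumerate}
\item We have $\Re f(z)\le f(|z|)$ for $|z|\le r$. Completing $\Sigma_\delta$ along the circle $|z|=re^{-\delta}$ gives a descent contour $\Sigma$.
\item There is a cutoff $\rho$ supported in $\{re^{-1/(4\sigma)}\le|w|<1\}$, with $|\nabla\rho|\le Ct$, such that the restriction of $\nu_\rho$ to $|w|\le re^\delta$ is the measure on $\Gamma^*_\delta$. If $|w|>re^\delta$, $0<\rho(w)<1$ and $\pi_k(w)\ne0$, then
\begin{align}
\Re f(w)-\Re f(q^kw)&\ge ct&&\text{if }1\le k<k(w),\label{chain1}\\
\Re f(w)&\ge ct&&\text{if }k=k(w).\label{chain2}
\end{align}
\end{enumerate}
\end{proposition}

We apply Proposition~\ref{prop:cutoff} with this cutoff and with $\zeta=-q^{-\ell}$, where $\ell=\mu-x\sigma$ is an integer and $|x|\le M$. Call a point of the support of $\nu_\rho$ \emph{near} if $|w|\le re^\delta$ and \emph{far} otherwise. On this support $k(w)$ is bounded by a constant $k_0$.

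\emph{Near points.} If $w$ is near, then \eqref{tail} holds with $k=1$. We write $c_j(w')$ as a Cauchy integral over $\Sigma$, which vanishes for $j<0$, and we sum over $j\in\Z$. This gives
\[
K_\rho(w,w')=K^S(w,w')\qquad\text{with}\qquad S(s)=\sum_{j\in\Z}\frac{s^j}{1+q^j}.
\]
The series converges because $q<e^{-2\delta}\le|z/w|<1$. The function $S(s)-1/(1-s)$ is holomorphic in $q<|s|<1/q$, so Proposition~\ref{prop:local} applies. Let $K^0$ be equal to $K_\rho$ when both variables are near, and zero otherwise. Then
\begin{equation}\label{K0}
\Det(1+K^0)=F_\bb(x)+O(1/\sigma).
\end{equation}
By \eqref{KSbound}, the Hilbert--Schmidt norm of $K^0$ and the numbers $T_m(K^0)$ for $m\le3$ are $O(1)$. By \eqref{defKS} and \eqref{fdecay} we also have $|K_\rho(w,w')|\le C\sigma$ for near $w$ and all $w'$ in the support.

\emph{Far points.} The gradient of a Lipschitz function vanishes almost everywhere on a level set, so we may assume that $0<\rho(w)<1$. For $k<k(w)$, inequality \eqref{chain1} gives
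\[
\pi_k(w)\left|\zeta^k\frac{h(q^kw)}{h(w)}\right|=\pi_k(w)\,q^{k(\mu-\ell)}e^{\Re f(q^kw)-\Re f(w)}\le e^{C\sigma-ct}.
\]
The remaining terms add up to \eqref{tail} with $k=k(w)$. We estimate $c_j(w')$ by Cauchy's inequality on the circle of radius $s$, where $s=re^{-1/\sigma}$ for $j\ge\ell$ and $s=re^{-3/\sigma}$ for $j<\ell$. On these circles $|z-w'|\ge c/\sigma$, and $\Re f\le f(s)\le C$ by Lemma~\ref{lem:local}. So the $j$th term of \eqref{tail} is at most
\[
\pi_k(w)\,e^{C\sigma-\Re f(w)}\frac{(q^k|w|/s)^{j-\ell}}{1+q^{j-\ell}}.
\]
Since $q^k|w|<re^{-2/\sigma}\le q^{k-1}|w|$, the fraction is at most $e^{-|j-\ell|/\sigma}$. We sum over $j$ and use \eqref{chain2} and $\sigma\le Ct^{1/2}$. It follows that there is a constant $c'>0$ with $|K_\rho(w,w')|\le Ce^{-2c't}K_{\rm sing}(w,w')$ for far $w$.

\emph{Conclusion.} Let $\lambda(w)=1$ at near points and $\lambda(w)=e^{c't}$ at far points. The kernel $K^1(w,w')=\lambda(w)K_\rho(w,w')/\lambda(w')$ has the same determinant \eqref{defDet} as $K_\rho$, and
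\[
|K^1-K^0|\le C\sigma e^{-c't}K_{\rm sing}.
\]
The density of $\nu_\rho$ is $O(t)$. Hence $\|K^1-K^0\|_4$ and $|T_m(K^1)-T_m(K^0)|$ for $m\le3$ are $O(t^Ce^{-c't})$. So \eqref{K0} gives $\cQ(-q^{-\ell})=F_\bb(x)+O(1/\sigma)$. By \eqref{QX} and Lemma~\ref{lem:noise}, $X$ is well approximated.\qed

\section{Asymptotics for the geometric $q$-PushTASEP and the $q$-PushASEP}\label{s:p}

For an integer $\ell$, both $\P(X\ge\ell)$ and $F_\bb((\mu-\ell)/\sigma)$ are continuous in the rates. After enlarging $I$ slightly we may therefore assume that the points $v_iq^{-j}$ with $i\le n$ and $j\ge0$ are distinct.

\subsection{A finite determinant}

The Bernoulli $q$-TASEP~\cite{BC15} serves as an auxiliary model. In a step with parameter $\tau$, the particles are updated in the order $i=1,2,\dots$. Particle $i$ moves one site to the right with probability $a_i\tau/(1+a_i\tau)$, and this probability is multiplied by $1-q^{\gap_i}$ if particle $i-1$ did not move. After steps with parameters $\tau_1,\tau_2,\dots$ we put $v_i=a_i$ and replace $H(z)^t$ in \eqref{defh} by $\prod_j(1+\tau_jz)$.

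\begin{theorem}\label{thm:MB}
Consider the Bernoulli $q$-TASEP and any $v>0$, or the geometric $q$-PushTASEP and any $v>\alpha/q$. Suppose that $v_1,\dots,v_n$ lie inside a sufficiently small positively oriented circle around $v$. For $\zeta<0$ we have $\cQ(\zeta)=\det(1+K)$ on this circle, where
\begin{equation}\label{MB}
K(w,w')=\frac1{2\pi i}\int_{1/2+i\R}\frac{\pi(-\zeta)^s}{\sin(-\pi s)}\frac{h(q^sw)}{h(w)}\frac{\d s}{q^sw-w'}.
\end{equation}
\end{theorem}

The first case is~\cite[Theorem 2.4 and Remark 2.5]{BC15}. The second is~\cite[Theorem 4.1]{Vet22}, which rests on~\cite[Theorem 3.3]{BCFV15} and~\cite{MP17}.

For a bounded function $\mathsf m$ on $\Z$ and a Laurent series $\varphi=\sum_j\varphi_jz^j$, let $\mathsf m\varphi=\sum_j\mathsf m(j)\varphi_jz^j$. If $\varphi$ is holomorphic in $\{|z|\in J\}$ and $Z\subset J$ is a finite set of its simple zeros, define
\begin{equation}\label{defD}
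\mathcal D(\mathsf m,\varphi,Z)=\det\left[\frac{(\mathsf m\varphi_v)(u)}{\varphi'(u)}\right]_{u,v\in Z},\qquad\varphi_v(z)=\frac{\varphi(z)}{z-v}.
\end{equation}
The matrix is the identity for $\mathsf m=1$. Let $\mathsf m_\zeta(j)=1/(1-\zeta q^j)$ and $Z_k=\{v_iq^{-j}:i\le n,\ 0\le j<k\}$.

\begin{lemma}\label{lem:finite}
For both pushing models and $\zeta<0$ we have $\cQ(\zeta)=\mathcal D(\mathsf m_\zeta,h,Z_1)$.
\end{lemma}

\begin{proof}
We start in the situation of Theorem~\ref{thm:MB}. Inside the circle, the kernel is holomorphic in $w'$ and has simple poles in $w$ at the $v_i$. So its Fredholm determinant is $\det[\delta_{ij}+\operatorname{Res}_{w=v_i}K(w,v_j)]$. We insert the Laurent series of $h(z)/(z-v_j)$ into \eqref{MB} and use, for all $k\in\Z$,
\[
\frac1{2\pi i}\int_{1/2+i\R}\frac{\pi(-\zeta q^k)^s}{\sin(-\pi s)}\,\d s=\mathsf m_\zeta(k)-1.
\]
This gives the stated identity. It extends to all rates by analytic continuation after multiplying by $\prod_ih'(v_i)$. Indeed, $\cQ(\zeta)$ is rational in the rates for the Bernoulli model. For the geometric $q$-PushTASEP, $-X$ is distributed as the first row under a $q$-Whittaker measure~\cite{MP17}. The weights of this measure are polynomials in the $a_i$ with non-negative coefficients, multiplied by $\prod_i(a_i\alpha;q)_\infty^t$. So $\cQ(\zeta)$ is holomorphic in $|a_i|<1/\alpha$.

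For the $q$-PushASEP we use the approximation of~\cite{MP17}. Let $\varepsilon=t/N$, and alternate $N$ times between the following two moves. The first is a Bernoulli step with $\tau=R\varepsilon$. The second is a Bernoulli step with $\tau=1/(L\varepsilon)$, followed by a shift of all particles by $-1$; it is omitted if $L=0$. In the second move, particle $i$ goes left with probability $L\varepsilon/a_i+O(\varepsilon^2)$ if its predecessor stays, and with probability $q^{\gap_i}+O(\varepsilon)$ if its predecessor goes left. For the first $n$ particles, the transition operator of a pair of moves is therefore $1+\varepsilon\mathcal L+O(\varepsilon^2)$ in norm, where $\mathcal L$ is the bounded generator of the $q$-PushASEP. So the laws converge as $N\to\infty$.

A shift by $-1$ replaces $\zeta$ by $\zeta/q$, which in \eqref{defD} amounts to dividing $\varphi$ by $z$. Constant factors in $\varphi$ do not matter. Hence the identity holds for the approximating system with $(1+R\varepsilon z)^N(1+L\varepsilon/z)^N$ in place of $H(z)^t$. This function tends to $H(z)^t$ locally uniformly in $z\ne0$.
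\end{proof}

\subsection{Comparison with a determinantal process}

Let $h_k(z)=H(z)^t\prod_{u\in Z_k}(1-z/u)$, so that $h_k\to h$ locally uniformly.

\begin{proposition}\label{prop:compare}
There are integer-valued random variables $Y_k$ such that $\P(Y_k\ge\ell)=\mathcal D(\mathbf 1_{[\ell,\infty)},h_k,Z_k)$ and, for all $\ell\in\Z$,
\begin{equation}\label{sandwich}
\limsup_{k\to\infty}\P(Y_k+\eta_0\ge\ell)\le\P(X+\eta_0\ge\ell)\le\liminf_{k\to\infty}\P(Y_k+\eta_1\ge\ell).
\end{equation}
\end{proposition}

\begin{proof}
For any Laurent series, $(\mathsf m_\zeta\varphi)(u)-\zeta(\mathsf m_\zeta\varphi)(qu)=\varphi(u)$. In the matrix of $\mathcal D(\mathsf m_\zeta,h_k,Z_k)$ we can thus turn each row $u\in Z_k\setminus Z_1$ into the corresponding row of the identity, by subtracting a multiple of the row $qu$. We do this in decreasing order of $u$. By Lemma~\ref{lem:finite},
\begin{equation}\label{rows}
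\mathcal D(\mathsf m_\zeta,h_k,Z_k)=\mathcal D(\mathsf m_\zeta,h_k,Z_1)\to\cQ(\zeta)\qquad\text{as }k\to\infty.
\end{equation}

Let $N=nk$, $Z_k=\{u_1<\dots<u_N\}$ and $H(z)^t=\sum_jH_jz^j$. The functions $h_k(z)/(z-v)$ with $v\in Z_k$ span the same space as the functions $z^jH(z)^t$ with $0\le j<N$. By the Cauchy--Binet formula there is a constant, not depending on $\mathsf m$, such that
\[
\mathcal D(\mathsf m,h_k,Z_k)=\mathrm{const}\sum_{\lambda_1<\dots<\lambda_N}\det[u_i^{\lambda_j}]_{i,j=1}^N\det[H_{\lambda_i-j+1}]_{i,j=1}^N\prod_{i=1}^N\mathsf m(\lambda_i).
\]
The first determinant is positive. The second is non-negative, because $H^t$ is a limit of products of factors $1+\tau z$, $1+\tau/z$ and $(1-\tau/z)^{-1}$ with $\tau>0$, whose Toeplitz matrices have non-negative minors. The left-hand side is $1$ for $\mathsf m=1$. So it equals $\E\prod_i\mathsf m(\lambda_i)$ for a random configuration $\lambda_1<\dots<\lambda_N$ of integers. Let $Y_k=\lambda_1$. As $\lambda_i\ge Y_k+i-1$,
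\[
\frac1{(-q^{Y_k-\ell};q)_\infty}\le\prod_i\frac1{1+q^{\lambda_i-\ell}}\le\frac1{1+q^{Y_k-\ell}}.
\]
Take expectations, and use \eqref{rows} with $\zeta=-q^{-\ell}$ and \eqref{QX}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for the pushing models}

The contours are provided by the next proposition, proved in Subsection~\ref{ss:psteep}.

\begin{proposition}\label{prop:psteep}
If $\delta$ is small enough, then for large $t$ there is a descent contour $\Sigma$. Furthermore, $\Gamma_\delta$ extends to a simple contour $\Gamma\subset\{|w|\ge r,\ \Re w>0\}$ which is symmetric about $\R$ and meets it only at $r$. It consists of a part of bounded length and of two radial half-lines with arguments $\pm\vartheta_*$, where $\vartheta_*\in[\pi/4,\pi/2)$. On $\Gamma\setminus\Gamma_\delta$,
\begin{equation}\label{pdecay}
\Re f(w)\ge ct\,(1+\log|w/r|).
\end{equation}
\end{proposition}

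Let $S(s)=s/(1-s)$, and let $K^S_k$ be the kernel \eqref{defKS} with $h_k$ in place of $h$. We claim that
\begin{equation}\label{gap}
\lim_{k\to\infty}\P(Y_k\ge\ell)=\lim_{k\to\infty}\det(1+K_k^S)_\Gamma=\det(1+K^S)_\Gamma.
\end{equation}
In the proof of \eqref{gap}, constants may depend on $n$, $t$, $\ell$ and the rates. If $k_1$ is large and $k\ge k_1$, then $w^\ell/h_k(w)=O(|w|^{-2})$ at infinity in the right half-plane. We can therefore close $\Gamma$ around $Z_k$ and take residues, which gives $\det[\delta_{uv}+\operatorname{Res}_{w=u}K_k^S(w,v)]_{u,v\in Z_k}$. Now deform $\Sigma$ to a circle of radius slightly less than $r$ and expand $S$ in a geometric series. The residue becomes the entry of the matrix \eqref{defD} for $\mathsf m=-\mathbf 1_{(-\infty,\ell)}$ and $\varphi=h_k$. This proves the first equality.

For $s>0$, the number $|1-se^{i\vartheta_*}|$ is at least $\max(1-s,\sin\vartheta_*)$, and it is at least $1$ if $s\ge2$. Hence $|h_k|\ge c|h_{k_1}|$ on $\Gamma$ for all $k\ge k_1$. The second equality follows from dominated convergence and \eqref{hadamard}.

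We return to uniform constants and let $\ell=\mu-x\sigma$ with $|x|\le M$. The distance between $\Sigma$ and $\Gamma$ is at least $c/\sigma$, so \eqref{fdecay} gives
\[
|K^S(w,w')|\le C\sigma e^{-\Re f(w)}|w/r|^{M\sigma},\qquad w,w'\in\Gamma.
\]
The integral of the right-hand side is $O(1)$ over $\Gamma_\delta$. Over $\Gamma\setminus\Gamma_\delta$ it is $O(e^{-ct})$ by \eqref{pdecay}. By \eqref{hadamard} and Proposition~\ref{prop:local}, the limit in \eqref{gap} is $F_\bb(x)+O(1/\sigma)$. So $Y_k$ is well approximated when $k$ is chosen large enough in terms of $n$, $t$ and the rates. By Lemma~\ref{lem:noise} so are $Y_k+\eta_0$ and $Y_k+\eta_1$. By \eqref{sandwich} so is $X+\eta_0$, and by Lemma~\ref{lem:noise} again so is $X$.\qed

\section{Limit laws}\label{s:limits}

\subsection{Finitely many perturbed rates}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $B$ be the function in \eqref{defB} which belongs to $F$. We put $k=0$ in the first case and $b_1=\dots=b_k=0$ in the third. We have $\D\psi_0(r_0)=0$, $\D^2\psi_0(r_0)=-2\chi(r_0,v)$, and $\D\psi_0>0$ to the left of $r_0$. Also $\Lambda(e^{-Y})=1/Y+O(1)$. In all three cases Taylor's formula gives
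\[
\psi(r_*e^{-y/\sigma_*})=n\psi_0(r_*)-\sigma_*B'(y)+O(1),
\]
locally uniformly in the half-plane $\Re y>\max_{i\le k}b_i$, which is the whole plane if $k=0$. By Cauchy's estimates this expansion may be differentiated.

On the real points of that half-plane we have $B'''>0$, and $B'$ tends to infinity at both ends. Let $y_*$ be the minimum point of $B'$ and let $\lambda=(B'''(y_*)/2)^{1/3}$. Then $\D\psi$ has a zero corresponding to $y=y_*+O(1/\sigma_*)$. It lies below $v_{\min}$, so it is the critical point $r$. In particular Theorem~\ref{thm:main} applies with a fixed $I$. We use $\sigma^3=-\D^2\psi(r)/2$ and \eqref{chid} to see that, up to errors $O(1/\sigma_*)$,
\begin{equation}\label{match}
\frac{n\psi_0(r_*)-\mu}{\sigma_*}=B'(y_*),\qquad\frac\sigma{\sigma_*}=\lambda,\qquad\beta_i=\beta_i^*:=\frac1{\lambda(y_*-b_i)}\quad(i\le k).
\end{equation}
The other $\beta_i$ are $O(1/\sigma)$, so their fourth powers add up to $O(n/\sigma^4)=O(1/\sigma_*)$. By \eqref{main} and \eqref{lipschitz}, $\P(\xi\le x)=F_{\bb^*}(x)+O(1/\sigma_*)$. Finally,
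\[
\phi_{\bb^*}(y)=B(y_*+y/\lambda)-B(y_*)-B'(y_*)y/\lambda,
\]
because both sides are $y^3/3+O(y^4)$ and both differ from $\sum_i\log(1+\beta_i^*y)$ by a polynomial of degree at most $3$. A change of variables in \eqref{defK} gives $F_{\bb^*}(x)=F(B'(y_*)+\lambda x)$. Together with \eqref{match} and \eqref{lipschitz}, this proves \eqref{finite}.
\end{proof}

\subsection{Arbitrary rates}

We need two facts about the family $F_\bb$.

\begin{lemma}\label{lem:tight}
The functions $F_\bb$ with $\bb\in\cB$ form a tight family of continuous distribution functions.
\end{lemma}

\begin{proof}
The finite vectors with $\gamma=0$ are dense in $\cB$. By \eqref{lipschitz} it suffices to prove tightness for them. For $x\ge0$ we have $|e^{x(\omega-y)}|\le e^{-x/2}$ in \eqref{defA}, so $1-F_\bb(x)\le Ce^{-x/2}$.

For the lower tail, let $B_1,\dots,B_n$ be independent Brownian motions with drifts $-1/\beta_i$. By~\cite[Theorems 1 and 2]{FF14} and Skorokhod's reflection formula, \eqref{matrix} has the law of
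\[
\xi_\bb=\max_{0=t_0\le\dots\le t_n=\tau}\sum_{i=1}^n\left(B_i(t_i)-B_i(t_{i-1})\right)-\sum_{i=1}^n\beta_i.
\]
Given $\varepsilon>0$, choose $x_0>0$ with $F_{\rm GUE}(-x_0)<\varepsilon$. By \eqref{lipschitz} there is a $\theta\in(0,1)$ such that $F_{\bb'}(-x_0)<\varepsilon$ whenever $\beta_1'\le\theta$. Let $s_j=(\sum_{i>j}\beta_i^3)^{1/3}$, and let $j\le n$ be the least index with $\beta_{j+1}\le\theta s_j$. For $1\le i\le j$ we have $\beta_i\le s_{i-1}$ and $s_i^3\le(1-\theta^3)s_{i-1}^3$. Therefore $\sum_{i\le j}\beta_i\le C_\theta$.

Restrict the maximum to $t_i-t_{i-1}=\beta_i^2$ for $i\le j$. By Brownian scaling,
\[
\xi_\bb\ge\mathcal N-2C_\theta+s_j\xi_{\bb'}.
\]
Here $\mathcal N$ is a centred Gaussian with variance at most $C_\theta^2$, and $\bb'=(\beta_{j+1},\dots,\beta_n)/s_j$. The last term is absent if $j=n$. As $\beta_1'\le\theta$ and $s_j\le1$, we get $F_\bb(-x)\le2\varepsilon$ for all large $x$, uniformly in $\bb$.
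\end{proof}

\begin{lemma}\label{lem:notTW}
If $\bb\ne0$, then $F_\bb$ is not obtained from $F_{\rm GUE}$ by a change of location and scale.
\end{lemma}

\begin{proof}
Suppose that it is. By the right tail asymptotics of $F_{\rm GUE}$, there are $a>0$ and $x_0$ such that, as $x\to\infty$,
\begin{equation}\label{TWtail}
1-F_\bb(x)\asymp x^{-3/2}e^{-a(x-x_0)^{3/2}}.
\end{equation}
Write $\phi=\phi_\bb$, which is convex on $\R_+$, and $\phi^*(x)=\sup_{s\ge1}(sx-\phi(s))$. For $\pi/3\le\arg y\le\pi/2$ every term of \eqref{defphi} has non-positive real part, and $\Re E(\beta_1y)\le C-c|y|^2$. So $\cZ$ can be replaced in \eqref{defA} by $s+i\R$ for any $s\ge1$. On this line
\begin{equation}\label{vertical}
\Re\phi(s+i\eta)-\phi(s)\le-\gamma s\eta^2+\tfrac12\log(1+\beta_1^2\eta^2)-\tfrac12\beta_1^2\eta^2.
\end{equation}
Thus $|A(\omega,\omega')|\le Ce^{-\phi^*(x)-c|\omega|^2}$ for $x\ge0$, and
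\begin{equation}\label{trace}
1-F_\bb(x)=\frac1{2\pi i}\int_\cW A(\omega,\omega)\,\d\omega+O(e^{-2\phi^*(x)})=O(e^{-\phi^*(x)}).
\end{equation}
If $\gamma=0$, then $\phi(s)=o(s^3)$ and $\phi^*(x)/x^{3/2}\to\infty$, which contradicts \eqref{TWtail}.

Let $\gamma>0$. Then $\phi'(s)\sim\gamma s^2$, $\phi''(s)\sim2\gamma s$, and $|\phi'''|\le2$ in the right half-plane. Choose $s\asymp x^{1/2}$ with $\phi'(s)=x$. Let $b=1/\beta_1$, and let $k$ be the multiplicity of $\beta_1$. In \eqref{trace} we move $\cW$ to $\cW-b-\varepsilon$, crossing only the pole at $-b$. The new contour contributes $O(e^{-(b+\varepsilon)x-\phi^*(x)})$. The residue of $e^{x\omega-\phi(\omega)}(y-\omega)^{-2}$ is a non-zero constant times $x^{k-1}e^{-bx}(y+b)^{-2}(1+O(1/x))$, uniformly in $y$. Laplace's method for the $y$-integral, justified by \eqref{vertical}, yields
\[
1-F_\bb(x)\asymp x^{k-9/4}e^{-bx-\phi^*(x)}.
\]
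Comparison with \eqref{TWtail} gives $\phi^*(x)=a(x-x_0)^{3/2}-bx+(k-3/4)\log x+O(1)$. Taking Legendre transforms,
\[
\phi(s)=P(s)-(2k-3/2)\log s+O(1)
\]
for a cubic polynomial $P$. It follows that
\[
\phi(8s)-14\phi(4s)+56\phi(2s)-64\phi(s)+21\phi(0)=21(2k-3/2)\log s+O(1)\to\infty.
\]
But the left-hand side is a positive multiple of a fourth divided difference of $\phi$, and $\phi^{(4)}\le0$ on $\R_+$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The uniform approximation follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:tight}. Every subsequence has a further subsequence along which $\bb$ tends to some $\bb'\in\cB$, and then $\xi$ converges in law to $F_{\bb'}$. The convergence of types theorem gives the statement about general normalizations. With Lemma~\ref{lem:notTW} it also shows that a Tracy--Widom limit exists if and only if $\max_i\beta_i\to0$. By \eqref{orders}, $(\max_i\beta_i)^{-3}$ is comparable to the sum in \eqref{criterion}.

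It remains to realize each $\bb'$. By a diagonal argument we may assume that it has $m<\infty$ non-zero entries and that $\gamma'=1-\sum_i\beta_i'^3>0$. Fix $r<v$ in $J$, and take $v'\in(r,v)$ with $\kappa(r,v')=\kappa(r,v)+1$. For large $n$ and $i\le m$ choose $v_i\in(r,v)$ with $\chi(r,v_i)=n\chi(r,v)\beta_i'^3/\gamma'$. Put $v_i=v$ for $m<i<n$, and choose $v_n\in[v',v]$ so that the time $t$ defined by \eqref{defr} is an integer. Then $\bb\to\bb'$.
\end{proof}

\section{Steep descent contours}\label{s:steep}

\subsection{Steep descent properties for the geometric $q$-TASEP}\label{ss:gsteep}

Recall that $\alpha=1$, and put $b_i=1/v_i>1$ in this subsection. Since $\kappa(r,v)$ increases in $r$ from the value $1/v$, equation \eqref{defr} gives $t>\sum_ib_i$. We write $w=se^{i\vartheta}$ with $0<s<1$ and $u=\cos\vartheta$. All the functions below are even in $\vartheta$, and $\partial_u$ is taken with $s$ fixed. Let $e_b=|1-bw|^2=1-2bsu+b^2s^2$ and
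\[
\Delta(w)=\Re f(w)-\Re f(qw)=-t\log|1-w|+\sum_i\log|1-b_iw|+\mu\log q.
\]
This function is subharmonic in the unit disc. We have
\begin{equation}\label{Delta}
\frac{\partial_u\Delta}s=\frac t{e_1}-\sum_i\frac{b_i}{e_{b_i}}=\frac{t-\sum_ib_i}{e_1}+\sum_ib_i\frac{e_{b_i}-e_1}{e_1e_{b_i}}
\end{equation}
and
\begin{equation}\label{ediff}
e_b-e_1=(b-1)s\,((b+1)s-2u).
\end{equation}
Let $p_s(u)=(u-s)/(1-2su+s^2)^2$. Let $\cU_s$ be the convex cone of continuous functions $\Theta$ on $[-1,1)$ such that $\Theta\ge0$ on $[-1,s]$ and $\Theta/p_s$ is non-increasing on $(s,1)$. Such a function changes sign at most once, from plus to minus.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item On the circle $|w|=s$ we have $\partial_u\Delta\in\cU_s$.
\item If $\Theta\in\cU_{s'}$ with $s'<s$, then its positive part $\Theta_+$ is in $\cU_s$.
\item On the circle $|w|=s\le r$, the function $\partial_u\Re f$ is non-negative and belongs to $\cU_s$.
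\end{enumerate}
\end{lemma}

\begin{proof}
1. Each term on the right-hand side of \eqref{Delta} is non-negative for $u\le s$, by \eqref{ediff}. After division by $p_s$, the first term is a positive multiple of the decreasing function $e_1/(u-s)$. The others are positive multiples of
\[
\frac{e_1(e_b-e_1)}{(u-s)e_b}=\mathrm{const}+\frac{A_1}{u-s}-\frac{A_2}{e_b}.
\]
Here $A_1>0$ by \eqref{ediff}. Also $A_2\ge0$, because the zero of $e_b$ lies in $u\ge1$ and the numerator equals $-e_1^2$ there. So these terms decrease on $(s,1)$ as well.

2. The function $\Theta_+/p_{s'}$ is non-negative and non-increasing on $(s,1)$. So is
\[
\frac{p_{s'}(u)}{p_s(u)}=\frac{u-s'}{u-s}\left(\frac{1-2su+s^2}{1-2s'u+s'^2}\right)^2,
\]
since $s/(1+s^2)>s'/(1+s'^2)$. Multiply the two.

3. We have $\partial_u\Re f(w)=\sum_{k\ge0}\partial_u\Delta(q^kw)$. For very small $s$ all terms are positive because $t>\sum_ib_i$, and the claim follows from parts 1 and 2. If it holds for $qs$, then $\partial_u\Re f(w)=\partial_u\Delta(w)+\partial_u\Re f(qw)$ is in $\cU_s$. Its value at $u=1$ is $\D\psi(s)$, which is non-negative for $s\le r$. So it is non-negative for all $u$.
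\end{proof}

Outside the disc $|w|\le r$ the function $\Re f$ need not be unimodal on circles, so we modify it. Put $U=V=\Re f$ for $0<|w|\le r$. For $r<|w|<1$ define recursively
\begin{equation}\label{recursion}
V(w)=\Delta(w)+U(qw),\qquad U(se^{i\vartheta})=\max_{|\vartheta|\le\vartheta'\le\pi}V(se^{i\vartheta'}).
\end{equation}
By the third part of Lemma~\ref{lem:cone}, both relations hold for $|w|\le r$ too. Note that $V=\Re f$ for $|w|\le r/q$, and that $U(s)$ is the maximum of $U$ and of $V$ on $|w|=s$. Let $s_0=(1+\max I)/2$ and $s_1=(1+s_0)/2$.

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item If $U(w)>V(w)$, then $r<|w|<s_0$ and $U(w)=U(|w|)$. In this case $V(w)\ge V(w')$ for every $w'$ with $|w'|=|w|$ and $|\arg w'|\le|\arg w|$.
\item The function $U$ is continuous, and $U(s)$ is a convex function of $\log s$ for $0<s<1$.
\item On $r\le|w|\le s_1$ the function $U$ is Lipschitz with constant $Ct^{3/2}$.
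\end{enumerate}
\end{lemma}

\begin{proof}
1. By Lemma~\ref{lem:cone} and induction on the number of steps of the recursion,
\begin{equation}\label{lindley}
\partial_uV(w)=\partial_u\Delta(w)+\partial_uU(qw)\in\cU_s,\qquad\partial_uU=(\partial_uV)_+.
\end{equation}
So as $u$ grows, $V$ first increases and then decreases. The function $U$ follows $V$ up to its maximum and stays constant afterwards. For $s\ge s_0$ we have $(b_i+1)s\ge2$, hence $\partial_uV\ge0$ by \eqref{Delta} and \eqref{ediff}, and $U=V$.

2. We show that $U$ is continuous and subharmonic in the punctured unit disc. Suppose that this holds for $0<|w|<s$, as it does for $s=r$. In $0<|w|<\min(s/q,1)$ the function $V$ is then subharmonic, and continuous with values in $[-\infty,\infty)$. So $U$ is finite and continuous there. It suffices to find, near each point $w$, a subharmonic minorant of $U$ which equals $U$ at $w$. If $U(w)=V(w)$, we take $V$. Otherwise assume by symmetry that $\vartheta=\arg w\ge0$. By \eqref{lindley} the maximum in \eqref{recursion} is attained at some $\vartheta'\in(\vartheta,\pi/2)$, and we take $z\mapsto V(ze^{i(\vartheta'-\vartheta)})$. Convexity is now the three circles theorem for subharmonic functions.

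3. By \eqref{Delta} and \eqref{lindley}, $0\le\partial_uU(w)\le ts/e_1+\partial_uU(qw)$. Iterating gives $0\le\partial_uU\le Ct$ for $s\le s_1$, which controls the angular direction.

For the radial direction we use induction over the boundedly many steps of the recursion. On $qr\le|w|\le r$ the gradient of $U$ is at most $C(t+\sum_id_i^{-1})\le Ct$. For $r\le s\le s_1$, the maximum in \eqref{recursion} is attained at a point $z=se^{i\vartheta'}$ where $\partial_uV\ge0$, or at a limit of such points. There $\sum_ib_i/e_{b_i}\le Ct$, so $|1-b_iz|\ge ct^{-1/2}$ for all $i$. Hence $|\nabla\Delta|\le Ct^{3/2}$ in a disc of radius $ct^{-1/2}$ around $z$. For $|s'-s|\le ct^{-1/2}$ the induction hypothesis gives
\[
U(s'e^{i\vartheta})\ge V(s'e^{i\vartheta'})\ge U(se^{i\vartheta})-Ct^{3/2}|s-s'|.
\]
Exchanging $s$ and $s'$ completes the induction step.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gsteep}]
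By Lemma~\ref{lem:cone}, $\Re f(se^{i\vartheta})$ is non-increasing in $|\vartheta|$ for $s\le r$. Together with \eqref{fdecay}, this proves the first part.

\emph{Step 1: The cutoff.} We take $\delta$ so small that $re^{2\delta}<s_0$. By \eqref{fdecay} there is a constant $\varepsilon>0$ such that, for large $t$,
\begin{equation}\label{wedge}
V\ge-C\quad\text{on }\Gamma^*_{2\delta},\qquad V\ge4\varepsilon t\quad\text{on }\Gamma^*_{2\delta}\cap\{|w|\ge re^\delta\}.
\end{equation}
So $U(re^\delta)\ge4\varepsilon t$, while $U(r)=0$. By convexity,
\begin{equation}\label{gain}
U(s)-U(s')\ge4\varepsilon t\qquad\text{whenever }r\le s'\le se^{-\delta}.
\end{equation}

For $w=re^{-\omega/\sigma}$ with $|w|\le re^{2\delta}$ and $|\Im\omega|\le\pi\sigma$, let $\rho_0(w)$ be the proportion of $\tau\in[0,1/4]$ for which $\omega$ lies to the left of $\cW+\tau$. Let
\[
\rho_1(w)=\min\left\{1,\left(2-\frac{U(|w|)-U(w)}{\varepsilon t}\right)_+\right\}.
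\]
Let $\theta_0$ and $\theta_1$ be continuous piecewise linear functions of $|w|$ which decrease from $1$ to $0$ on $[re^\delta,re^{2\delta}]$ and on $[s_0,s_1]$ respectively, and which are constant otherwise. Define
\[
\rho=\theta_0\rho_0+(1-\theta_0)\theta_1\rho_1.
\]
This function equals $1$ near every point of $(r,s_0)$. It has the required support, its gradient is $O(t^{1/2})$ by Lemma~\ref{lem:U}, and $\nu_\rho$ has the required form on $|w|\le re^\delta$.

\emph{Step 2: Points with $\rho<1$.} Suppose that $\rho(z)<1$ and $U(z)>V(z)$. By Lemma~\ref{lem:U} we have $|z|>r$ and $\theta_1(z)=\rho_1(z)=1$. Hence $|z|\le re^{2\delta}$ and $\rho_0(z)<1$. So $\Gamma_{2\delta}$ contains a point $z^\circ$ with $|z^\circ|=|z|$ and $|\arg z^\circ|\le|\arg z|$, and $V(z)\ge V(z^\circ)$. We have shown the following alternative for every $z$ with $\rho(z)<1$:
\begin{equation}\label{alternative}
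U(z)=V(z),\qquad\text{or}\qquad r<|z|\le re^{2\delta}\ \text{ and }\ V(z)\ge V(z^\circ).
\end{equation}

\emph{Step 3: The case $re^\delta<|w|\le re^{2\delta}$.} Let $0<\rho(w)<1$. Here $k(w)=1$ and $V(w)=\Re f(w)$, so only \eqref{chain2} has to be checked. If $\rho_0(w)>0$, then $\Gamma^*_{2\delta}$ has a point with the same modulus as $w$ and argument larger than $|\arg w|$, so $U(w)\ge4\varepsilon t$. Otherwise $\rho_1(w)>0$, and $U(w)\ge U(|w|)-2\varepsilon t\ge2\varepsilon t$ by \eqref{gain}. In both cases \eqref{alternative} and \eqref{wedge} give $\Re f(w)\ge2\varepsilon t$.

\emph{Step 4: The case $|w|>re^{2\delta}$.} Let $0<\rho(w)<1$. Then $\rho_1(w)>0$, so
\begin{equation}\label{top}
U(w)\ge U(|w|)-2\varepsilon t.
\end{equation}
Let $l\ge1$ be the least index with $|q^lw|\le re^{2\delta}$. Then $k(w)\in\{l,l+1\}$. Let $k\le l$ and $\pi_k(w)\ne0$. For $0\le j<k$ we have $\rho(q^jw)<1$ and $|q^jw|>re^{2\delta}$. By \eqref{alternative} and \eqref{recursion} it follows that $\Delta(q^jw)=U(q^jw)-U(q^{j+1}w)$. Summing over $j$,
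\begin{equation}\label{telescope}
\Re f(w)-\Re f(q^kw)=U(w)-U(q^kw)\ge U(|w|)-U(q^k|w|)-2\varepsilon t.
\end{equation}
Suppose that $k<k(w)$. If $q^k|w|\ge r$, the right-hand side is at least $2\varepsilon t$ by \eqref{gain}. Otherwise $re^{-2/\sigma}\le q^k|w|<r$, so $U(q^k|w|)\le C$ by Lemma~\ref{lem:local}, and the right-hand side is at least $2\varepsilon t-C$. This proves \eqref{chain1}.

Finally, let $\pi_{k(w)}(w)\ne0$ and put $z=q^lw$. The equality in \eqref{telescope} for $k=l$ reads
\[
\Re f(w)=U(w)-U(z)+V(z).
\]
If $U(z)=V(z)$, this is at least $2\varepsilon t$ by \eqref{top} and \eqref{gain}. Otherwise $|z|>r$, so $k(w)=l+1$ and $\rho(z)<1$. Then $V(z)\ge-C$ by \eqref{alternative} and \eqref{wedge}, and $U(w)-U(z)\ge2\varepsilon t$ as before. This proves \eqref{chain2}.
\end{proof}

\subsection{Steep descent properties for the pushing models}\label{ss:psteep}

\begin{proof}[Proof of Proposition~\ref{prop:psteep}]
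By symmetry we work in the upper half-plane. There the function
\[
\mathcal H(z)=\frac{\psi(z)-\psi(r)}{1-z/r}
\]
has non-negative imaginary part. Indeed, $\psi$ is a sum of terms $-z/(u-z)$ with $u=v_iq^{-k}>r$, and of $t$ times either the terms $-p/(z-p)$ with $p=\alpha q^k<r$ or the terms $Rz$ and $-L/z$. The contributions of these four kinds of terms to $\mathcal H$ are
\[
\frac{ur}{(u-r)(u-z)},\qquad\frac{pr}{(r-p)(p-z)},\qquad-Rr,\qquad-\frac Lz.
\]

Let $\Xi(z)=\log(z/r)-z/r+1$, so that $\d f=\mathcal H\,\d\Xi$. Along a level line of $\Re\Xi$ we have $\d\Xi=i\,\d\Im\Xi$. Therefore
\[
\d\Re f=-\Im\mathcal H\;\d\Im\Xi,\qquad\d\log|z|=-\Im\frac1{1-z/r}\;\d\Im\Xi.
\]
So along every such line $\Re f$ is a non-decreasing function of $|z|$. With $z=rse^{i\vartheta}$, the line $\Re\Xi=\lambda$ is
\begin{equation}\label{level}
\cos\vartheta=\frac{1+\log s-\lambda}s.
\end{equation}
The derivative of the right-hand side is $(\lambda-\log s)/s^2$. Note also that $\Xi(re^{-Y})=-Y^2/2+O(Y^3)$.

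At the upper endpoint of $\Sigma_\delta$ we have $s=e^{-\delta}$, and $\lambda>0$ if $\delta$ is small. As $s$ decreases, the angle in \eqref{level} increases until it reaches $\pi$. Along this arc $\Re f$ stays below its initial value, which is at most $-ct$. The arc and its mirror image complete $\Sigma_\delta$ to a descent contour.

At the upper endpoint of $\Gamma_\delta$ we have $s=e^\delta$ and $\lambda<0$. As $s\to\infty$, the angle in \eqref{level} increases to $\pi/2$ and $\Re z\to\infty$, while $\Re f\ge ct$. Up to the factor $r$, this curve depends only on $\delta$. We follow it up to a point $w_*=rs_*e^{i\vartheta_*}$, where $s_*$ is a large constant, and then we continue radially.

Let $\vartheta_*\ge\pi/4$ and $\arg z=\vartheta_*$. The quantity $\Re\frac z{1-z}=|z|(\cos\vartheta_*-|z|)/|1-z|^2$ is positive only for $|z|<\cos\vartheta_*$, and it is at most $2|z|\cos\vartheta_*$. Hence $\Re\Lambda(z)\le2\cos^2\vartheta_*/(1-q)$. Since $\mu\le t\Pi(r)$ and $n\le Ct$, on the radial half-line we have
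\[
\frac{\d\Re f}{\d\log|w|}=\Re\psi(w)-\mu\ge t\left(\Re\Pi(w)-\Pi(r)-C\cos^2\vartheta_*\right).
\]
For the $q$-PushASEP with $R>0$ we have $\Re\Pi(w)\ge R\Re w_*-C$. In the other cases $\Pi(r)\le-c$ and $\Pi(w)\to0$ at infinity. So the right-hand side is at least $ct$ if $s_*$ is large enough. This proves \eqref{pdecay}.
\end{proof}

\begin{thebibliography}{BCFV15}

\bibitem[Bar15]{Bar15} G.~Barraquand. A phase transition for $q$-TASEP with a few slower particles. \emph{Stochastic Process. Appl.} 125 (2015).

\bibitem[BBP05]{BBP05} J.~Baik, G.~Ben Arous and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33 (2005).

\bibitem[BC14]{BC14} A.~Borodin and I.~Corwin. Macdonald processes. \emph{Probab. Theory Related Fields} 158 (2014).

\bibitem[BC15]{BC15} A.~Borodin and I.~Corwin. Discrete time $q$-TASEPs. \emph{Int. Math. Res. Not.} (2015). arXiv:1305.2972.

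\bibitem[BCFV15]{BCFV15} A.~Borodin, I.~Corwin, P.~L.~Ferrari and B.~Vet\H o. Height fluctuations for the stationary KPZ equation. \emph{Math. Phys. Anal. Geom.} 18 (2015).

\bibitem[BCS14]{BCS14} A.~Borodin, I.~Corwin and T.~Sasamoto. From duality to determinants for $q$-TASEP and ASEP. \emph{Ann. Probab.} 42 (2014).

\bibitem[Bor18]{Bor18} A.~Borodin. Stochastic higher spin six vertex model and Macdonald measures. \emph{J. Math. Phys.} 59 (2018).

\bibitem[BP08]{BP08} A.~Borodin and S.~P\'ech\'e. Airy kernel with two sets of parameters in directed percolation and random matrix theory. \emph{J. Stat. Phys.} 132 (2008).

\bibitem[CH24]{CH24} I.~Corwin and M.~Hegde. The lower tail of $q$-pushTASEP. \emph{Comm. Math. Phys.} 405 (2024). arXiv:2212.06806.

\bibitem[CP15]{CP15} I.~Corwin and L.~Petrov. The $q$-PushASEP: a new integrable model for traffic in $1+1$ dimension. \emph{J. Stat. Phys.} 160 (2015).

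\bibitem[CP16]{CP16} M.~Capitaine and S.~P\'ech\'e. Fluctuations at the edges of the spectrum of the full rank deformed GUE. \emph{Probab. Theory Related Fields} 165 (2016).

\bibitem[Dim24]{Dim24} E.~Dimitrov. Airy wanderer line ensembles. Preprint, 2024.

\bibitem[EK07]{EK07} N.~El Karoui. Tracy--Widom limit for the largest eigenvalue of a large class of complex sample covariance matrices. \emph{Ann. Probab.} 35 (2007).

\bibitem[FF14]{FF14} P.~L.~Ferrari and R.~Frings. Perturbed GUE minor process and Warren's process with drifts. \emph{J. Stat. Phys.} 154 (2014). arXiv:1212.5534.

\bibitem[FV15]{FV15} P.~L.~Ferrari and B.~Vet\H o. Tracy--Widom asymptotics for $q$-TASEP. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015).

\bibitem[GTW02]{GTW02} J.~Gravner, C.~A.~Tracy and H.~Widom. A growth model in a random environment. \emph{Ann. Probab.} 30 (2002).

\bibitem[IMS22]{IMS22} T.~Imamura, M.~Mucciconi and T.~Sasamoto. Solvable models in the KPZ class: approach through periodic and free boundary Schur measures. arXiv:2204.08420.

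\bibitem[IS19]{IS19} T.~Imamura and T.~Sasamoto. Fluctuations for stationary $q$-TASEP. \emph{Probab. Theory Related Fields} 174 (2019).

\bibitem[Joh01]{Joh01} K.~Johansson. Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices. \emph{Comm. Math. Phys.} 215 (2001).

\bibitem[MM06]{MM06} K.~T.-R.~McLaughlin and P.~D.~Miller. The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights. \emph{Int. Math. Res. Pap.} (2006).

\bibitem[MP17]{MP17} K.~Matveev and L.~Petrov. $q$-randomized Robinson--Schensted--Knuth correspondences and random polymers. \emph{Ann. Inst. Henri Poincar\'e D} 4 (2017).

\bibitem[Sim05]{Sim05} B.~Simon. \emph{Trace Ideals and Their Applications}. Second edition, American Mathematical Society, 2005.

\bibitem[TW94]{TW94} C.~A.~Tracy and H.~Widom. Level-spacing distributions and the Airy kernel. \emph{Comm. Math. Phys.} 159 (1994).

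\bibitem[Vet22]{Vet22} B.~Vet\H o. Asymptotic fluctuations of geometric $q$-TASEP, geometric $q$-PushTASEP and $q$-PushASEP. \emph{Stochastic Process. Appl.} 148 (2022). arXiv:2106.14013.

\end{thebibliography}
\end{document}
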